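\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathsf E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{An elementary proof of statistical restricted isometry for incoherent dictionaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barg, Mazumdar and Wang proved that most $k$-column submatrices of an $m\times N$ matrix are near-isometries if its mutual coherence, mean square coherence and spectral norm are small enough. Their conditions contain no factor $\log N$. We give a short, self-contained proof of a stronger statement. It replaces decoupling, martingales and matrix concentration inequalities with Parseval's identity and the Cauchy--Schwarz inequality. Their theorem follows with its original constants, after the correction of a misprint without which it is false. The same argument shows that the assumption on the mean square coherence can be dispensed with.
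\end{abstract}

\section{Introduction}

\subsection{RIP matrices and coherence}
This note concerns the conditioning of a random set of columns of a fixed matrix. Throughout, $\Phi$ is a real $m\times N$ matrix with unit-norm columns $\phi_1,\dots,\phi_N$, and $\Phi_I$ consists of the columns indexed by $I\subset[N]=\{1,\dots,N\}$. We write $\|\cdot\|$ for the Euclidean and spectral norms. Logarithms are natural.

The matrix has the \emph{restricted isometry property} (RIP) with parameters $(k,\delta)$ if $\|\Phi_I^T\Phi_I-\Id\|\le\delta$ whenever $|I|\le k$. This property guarantees sparse recovery by $\ell_1$ minimization \cite{can08}, but it is hard to certify. Two quantities that are easy to compute are the \emph{mutual coherence} and the \emph{mean square coherence},
\[
\mu=\max_{i\ne j}|\ip{\phi_i}{\phi_j}|,\quad
\bar\mu^2=\max_j\frac1{N-1}\sum_{i\ne j}\ip{\phi_i}{\phi_j}^2 .
\]
Gershgorin's theorem gives the RIP with $\delta=(k-1)\mu$. For $N\ge2m$ this is useful only when $k=O(\sqrt m)$.

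\subsection{Statistical RIP (StRIP) matrices}
Much larger $k$ can be reached if a few sets $I$ are allowed to fail.

\begin{definition}
Let $I$ be a uniformly random $k$-subset of $[N]$. We call $\Phi$ a $(k,\delta,\epsilon)$-StRIP matrix if
\[
P(\|\Phi_I^T\Phi_I-\Id\|\ge\delta)<\epsilon .
\]
\end{definition}

Tropp \cite{tro08,tro08b} gave sufficient conditions for this property, and Cand\`es and Plan \cite{cp09} applied it to the Lasso. Barg, Mazumdar and Wang \cite{bmw} found conditions in terms of $\mu$, $\bar\mu^2$ and $\|\Phi\|$ that cover new families of matrices.

Our purpose is to prove their theorem from first principles. We select the columns by independent coin tosses with bias $p$ and expand vector-valued functions of the tosses in the Fourier basis. If such a function is supported on the selected coordinates, then on average its coefficient at a set $S$ has only a fraction $p$ of its squared norm outside $S$. For a function of low degree only small sets $S$ occur, and on these the trivial coherence bounds suffice.

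\section{Main result and discussion}

\subsection{Main result}
\begin{theorem}\label{thm:main}
Let $0<\epsilon<1/k$ and $L=\log(1/\epsilon)$. If
\begin{equation}\label{eq:main}
\mu\min(k,L)+\sqrt{2kL\bar\mu^2}+\frac{2k}N\|\Phi\|^2\le\frac{\delta}{4e},
\end{equation}
then $\Phi$ is $(k,\delta,\epsilon)$-StRIP.
\end{theorem}

The main theorem of \cite{bmw} is a special case.

\begin{corollary}[Barg, Mazumdar and Wang]\label{cor:bmw}
Let $0<\epsilon<1/k$ and $L=\log(1/\epsilon)$. Suppose that for some $a,b,c\in(0,1)$,
\begin{gather}
k\mu^4\le\frac1{L^2}\min\Big(\frac{(1-a)^2b^2}{32\log(2k)\log(e/\epsilon)},\,c^2\Big),\label{eq:mu}\\
k\bar\mu^2\le ab/L,\label{eq:mubar}\\
\sqrt b+\sqrt{2ab}+\sqrt c+\frac{2k}N\|\Phi\|^2\le\frac{e^{-1/4}\delta}{6\sqrt2}.\label{eq:abc}
\end{gather}
Then $\Phi$ is $(k,\delta,\epsilon)$-StRIP.
\end{corollary}

The further assumption $\epsilon<e^{1-1/\log2}$ made in \cite{bmw} is not needed.

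\emph{A misprint.} In the arXiv text of \cite{bmw}, the first term of \eqref{eq:abc} is printed as $\sqrt a$. The proof given there produces $\sqrt b$: the term arises as $\sqrt{\epsilon_1L}$ with $\epsilon_1=b/L$. The correction is necessary, since the Appendix gives a counterexample to the statement with $\sqrt a$. We nevertheless prove that statement too, provided that
\begin{equation}\label{eq:side}
b^2\le32\max(a,c)^2\log(2k)\quad\text{or}\quad\epsilon\ge e^{-\sqrt k}.
\end{equation}
In particular, it holds as printed when $b\le a$, and for any fixed $a,b,c$ once $k$ is large.

\subsection{Comparison to earlier work}
The proof in \cite{bmw} follows the plan of Tropp \cite{tro08}. It decouples the rows of the random Gram submatrix from its columns. It then makes two uses of a sampling estimate of Rudelson and Vershynin \cite{rv07}, which rests on the noncommutative Khintchine inequality. The column norms that remain are controlled by a Doob martingale and the Azuma--Hoeffding inequality.

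Chr\'etien and Darses \cite{cd12} simplified the related argument of \cite{tro08b}, reducing it to a tail decoupling inequality and three applications of the matrix Chernoff bound. Ruetz and Schnass \cite{rs21} extended this approach to nonuniform sampling, and Schnass \cite{sch26} recently treated a dependent model by decoupling and the matrix Freedman inequality. The bounds in the last two papers already involve the three parameters in \eqref{eq:main}. They carry a prefactor proportional to $N$, so that as stated they require $\log(N/\epsilon)$ in place of $L$ and do not yield Corollary~\ref{cor:bmw}.

Each of these proofs needs both a decoupling theorem and a matrix concentration inequality. The proof below needs neither.

The idea of bounding moments of a random matrix through its action on polynomials of low degree is not ours. It was used by Heidary \cite{hei26} for sparse subspace embeddings, and developed by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{bknpw} for Gaussian series and their noncommutative analogues. Those papers split the action into creation and annihilation operators. The ingredient specific to this note is Lemma~\ref{lem:mass}, which takes the place of that operator calculus. The biased Fourier basis is standard \cite[Ch.~8]{od14}, as is the passage from $k$-subsets to independent selection \cite{cp09,cd12}.

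\section{Proof of the main result}

\subsection{Notation}
Let $H=\Phi^T\Phi-\Id$, and let $H_{S\times T}$ be its submatrix with rows in $S$ and columns in $T$. The eigenvalues of $H$ lie in $[-1,\|\Phi\|^2-1]$ and $\|\Phi\|\ge1$, so $\|H\|\le\|\Phi\|^2$. Put $p=2k/N$ and
\begin{gather*}
\alpha_d=\max_{|S|\le d}\|H_{S\times S}\|,\qquad
\beta_d=\max_{|S|\le d}\|H_{S^c\times S}\|,\\
K_d=\alpha_d+2\sqrt p\,\beta_d+p\|\Phi\|^2 .
\end{gather*}
Bounding the first norm by row sums and the second by the Frobenius norm gives
\begin{equation}\label{eq:trivial}
\alpha_d\le(d-1)\mu,\qquad \beta_d\le\sqrt{dN\bar\mu^2}.
\end{equation}

\subsection{A moment bound for random subdictionaries}
\begin{theorem}\label{thm:moment}
For a uniformly random $k$-subset $I\subset[N]$ and every integer $q\ge1$,
\[
\E\|H_{I\times I}\|^{2q}\le4k\,K_{q+1}^{2q}.
\]
\end{theorem}

If $p\ge1$, this is obvious because $K_{q+1}\ge\|H\|$. So assume that $p<1$. Let $\xi_1,\dots,\xi_N$ be independent $0$--$1$ variables with mean $p$, and let $D=\mathrm{diag}(\xi_1,\dots,\xi_N)$. By independence, the $2^N$ functions
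\[
\chi_S=\prod_{i\in S}\frac{\xi_i-p}{\sqrt{p(1-p)}},\qquad S\subset[N],
\]
are orthonormal. Hence every $f:\{0,1\}^N\to\mathbb R^N$ has an expansion $f=\sum_S\hat f(S)\chi_S$ with $\hat f(S)\in\mathbb R^N$, and
\[
\|f\|_*^2:=\E\|f\|^2=\sum_S\|\hat f(S)\|^2 .
\]
If $f$ is a polynomial of degree at most $d$ in the $\xi_i$, then $\hat f(S)=0$ for $|S|>d$.

\begin{lemma}\label{lem:mass}
Suppose that $f=Df$. Write $\hat f(S)=u_S+v_S$, where $u_S$ is supported on $S$ and $v_S$ on $S^c$. Then
\[
\sum_S\|u_S\|^2\le\|f\|_*^2,\qquad\sum_S\|v_S\|^2=p\|f\|_*^2 .
\]
\end{lemma}
\begin{IEEEproof}
The first claim holds because $\|u_S\|\le\|\hat f(S)\|$. The coordinate $f_i$ vanishes when $\xi_i=0$, so $f_i=\xi_ih_i$ with $h_i$ not depending on $\xi_i$. Averaging over $\xi_i$ turns $f_i$ into $ph_i$, and it deletes from the expansion of $f_i$ exactly the terms with $i\in S$. Therefore
\[
\sum_{S\not\ni i}\hat f_i(S)^2=p^2\,\E h_i^2=p\,\E f_i^2 .
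\]
Summing over $i$ gives the second claim.
\end{IEEEproof}

\begin{lemma}\label{lem:step}
If $f=Df$ has degree less than $d$, then $\|DHf\|_*\le K_d\|f\|_*$.
\end{lemma}
\begin{IEEEproof}
The function $g=DHf$ has degree at most $d$ and satisfies $g=Dg$. Split $\hat f(S)=u_S+v_S$ and $\hat g(S)=u'_S+v'_S$ as in Lemma~\ref{lem:mass}. By orthonormality and the symmetry of $H$,
\begin{align*}
\|g\|_*^2&=\E\ip g{Hf}=\sum_{|S|\le d}\ip{u'_S+v'_S}{H(u_S+v_S)}\\
&\le\sum_S\Big(\alpha_d\|u'_S\|\|u_S\|+\beta_d\|u'_S\|\|v_S\|\\
&\qquad\qquad+\beta_d\|v'_S\|\|u_S\|+\|H\|\|v'_S\|\|v_S\|\Big).
\end{align*}
Apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:mass} to each of the four sums. This gives
\[
\|g\|_*^2\le\big(\alpha_d+2\sqrt p\,\beta_d+p\|H\|\big)\|g\|_*\|f\|_* ,
\]
and the lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:moment}]
Let $e_j$ be the $j$th standard basis vector. The function $De_j$ has degree one, and $\|De_j\|_*^2=p$. Multiplication by $DH$ preserves the condition $f=Df$ and raises the degree by at most one. We can therefore apply Lemma~\ref{lem:step} $q$ times with $d=q+1$. Since the spectral norm of $(DHD)^q=(DH)^qD$ is at most its Frobenius norm,
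\[
\E\|DHD\|^{2q}\le\sum_{j=1}^N\|(DH)^qDe_j\|_*^2\le Np\,K_{q+1}^{2q}.
\]

Let $J=\{i:\xi_i=1\}$. Its size has mean $Np=2k$ and variance at most $2k$, so Chebyshev's inequality gives $P(|J|<k)\le2k/(k+1)^2\le1/2$. Conditionally on $|J|\ge k$, draw a uniformly random $k$-subset $I$ of $J$. By symmetry $I$ is uniform among the $k$-subsets of $[N]$, and $\|H_{I\times I}\|\le\|DHD\|$. Hence
\[
\E\|H_{I\times I}\|^{2q}\le2\,\E\|DHD\|^{2q}\le4k\,K_{q+1}^{2q},
\]
as claimed.
\end{IEEEproof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:bmw}}
\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Recall that $L>\log k$. If $k\le2$ or $k\le L$, then $k-1\le2\min(k,L)$, so every $k$-subset satisfies $\|H_{I\times I}\|\le(k-1)\mu<\delta$.

Otherwise $k\ge3$ and $1<L<k$. Take $q=\lceil2L\rceil$, so that $q+1\le4L$. By \eqref{eq:trivial} and \eqref{eq:main},
\[
K_{q+1}\le4\mu L+4\sqrt{2kL\bar\mu^2}+\frac{2k}N\|\Phi\|^2\le\frac\delta e .
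\]
Markov's inequality and Theorem~\ref{thm:moment} now give
\[
P(\|H_{I\times I}\|\ge\delta)\le4ke^{-2q}\le4k\epsilon^4<\epsilon,
\]
because $k\epsilon<1$ and $\epsilon<1/3$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:bmw}]
Put $x=\mu\min(k,L)$. By \eqref{eq:mu},
\begin{equation}\label{eq:x}
x^4\le k\mu^4L^3\le\frac{b^2}{32\log(2k)},
\end{equation}
so $x\le\sqrt b$. By \eqref{eq:mubar}, $\sqrt{2kL\bar\mu^2}\le\sqrt{2ab}$. Finally, $4e<6\sqrt2\,e^{1/4}$, since $e^3<81/4$. Thus \eqref{eq:abc} implies \eqref{eq:main}.
\end{IEEEproof}

For the printed version of \eqref{eq:abc}, the same proof works as soon as $x\le\sqrt a+\sqrt c$. Under the first alternative in \eqref{eq:side} this follows from \eqref{eq:x}. Under the second we have $L^2\le k$, so $x^4\le k\mu^4L^2\le c^2$ by \eqref{eq:mu}.

\section{Examples and extensions}

\subsection{Removing the mean square coherence}
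The parameter $\bar\mu^2$ was used only to bound $\beta_d$. Another bound on $\beta_d$ shows that the RIP of logarithmic order already gives the StRIP for $k$ proportional to $N/\|\Phi\|^2$.

\begin{theorem}\label{thm:ext}
Let $\delta,\epsilon\in(0,1)$ and $q=\lceil\log(4k/\epsilon)\rceil$. Suppose that $\Phi$ is $(q+1,\delta/4)$-RIP, as is the case when $\mu\le\delta/(4q)$. If $k\|\Phi\|^2/N\le\delta^2/100$, then $\Phi$ is $(k,\delta,\epsilon)$-StRIP.
\end{theorem}
\begin{IEEEproof}
Since $H_{S^c\times S}=\Phi_{S^c}^T\Phi_S$, we have $\beta_d\le\|\Phi\|\sqrt{1+\alpha_d}$. By assumption $\alpha_{q+1}\le\delta/4\le1/4$ and $p\|\Phi\|^2\le\delta^2/50$, so
\[
K_{q+1}\le\Big(\frac14+\frac1{\sqrt{10}}+\frac1{50}\Big)\delta<e^{-1/2}\delta .
\]
By Markov's inequality and Theorem~\ref{thm:moment}, the failure probability is less than $4ke^{-q}\le\epsilon$.
\end{IEEEproof}

For fixed $\delta$ and $\epsilon=1/k$, it is thus enough that $\mu=O(1/\log k)$ and $\|\Phi\|^2=O(N/k)$, with small enough constants. By comparison, \cite{tro08} assumes $\mu=O((k\log k)^{-1/2})$, and \cite{tro08b} assumes $\|\Phi\|^2=O(N/(k\log N))$. When $\|\Phi\|$ is bounded and $\mu\le(\log N)^{-1-\gamma}$ for some fixed $\gamma>0$, a conclusion of this kind was known from the random paving theorem of Bourgain and Tzafriri; see \cite{tro08c}.

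\subsection{Tight frames}
A unit-norm tight frame has $\|\Phi\|^2=N/m$. Consider any family of such frames with $\mu=o(1/\log m)$, and fix $\delta\in(0,1)$. By Theorem~\ref{thm:ext}, its members are $(k,\delta,1/k)$-StRIP with $k=\lfloor\delta^2m/100\rfloor$ for all large $m$, whatever the value of $N$. This covers the Delsarte--Goethals matrices with $\mu=m^{-1/4}$ considered in \cite{bmw}, for which that paper reports $m=O(k\log k)$.

\appendix[A counterexample to the misprinted statement]
We show that Corollary~\ref{cor:bmw} fails if the first term of \eqref{eq:abc} is changed to $\sqrt a$. Take
\begin{gather*}
k=10^9,\quad n=10^{10},\quad m=N=10^{15},\quad\epsilon=e^{-12k},\\
\delta=10^{-2},\quad\mu=\frac\delta{k-1},\quad a=c=9\cdot10^{-8},\quad b=\frac12 .
\end{gather*}
Let $H_{ij}=\mu$ for distinct $i,j\in[n]$, and let all other entries of $H$ be zero. The matrix $\Id+H$ is positive definite. Its square root $\Phi$ has unit-norm columns and mutual coherence $\mu$, with $\bar\mu^2\le10^{-5}\mu^2$ and $\|\Phi\|^2=1+(n-1)\mu<1.5$.

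We have $L=12k$ and $k\mu<0.0101$. Condition \eqref{eq:mu} holds because
\[
k\mu^4L^2=144(k\mu)^4/k<2\cdot10^{-15},
\]
while both entries of the minimum exceed $8\cdot10^{-15}$. Condition \eqref{eq:mubar} holds because
\[
k\bar\mu^2L\le12\cdot10^{-5}(k\mu)^2<2\cdot10^{-8}<ab .
\]
Moreover,
\[
\sqrt a+\sqrt{2ab}+\sqrt c+\frac{2k}N\|\Phi\|^2<9.03\cdot10^{-4}<\frac{\delta}{11},
\]
and $6\sqrt2\,e^{1/4}<11$. So all the printed hypotheses are met.

However, $\|H_{I\times I}\|=(k-1)\mu=\delta$ whenever $I\subset[n]$. This event has probability at least
\[
\Big(\frac{n-k}N\Big)^k=(9\cdot10^{-6})^k>e^{-12k}=\epsilon .
\]
Hence $\Phi$ is not $(k,\delta,\epsilon)$-StRIP.

\begin{thebibliography}{99}
\bibitem{bknpw} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang, ``Matrix concentration and equivalent operators on Fock spaces,'' arXiv:2610.01982, 2026.
\bibitem{bmw} A.~Barg, A.~Mazumdar, and R.~Wang, ``Restricted isometry property of random subdictionaries,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, 2015; arXiv:1506.06345.
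\bibitem{can08} E.~J. Cand\`es, ``The restricted isometry property and its implications for compressed sensing,'' \emph{C. R. Math. Acad. Sci. Paris}, vol.~346, 2008.
\bibitem{cp09} E.~J. Cand\`es and Y.~Plan, ``Near-ideal model selection by $\ell_1$ minimization,'' \emph{Ann. Statist.}, vol.~37, 2009.
\bibitem{cd12} S.~Chr\'etien and S.~Darses, ``Invertibility of random submatrices via tail-decoupling and a matrix Chernoff inequality,'' \emph{Statist. Probab. Lett.}, vol.~82, 2012; arXiv:1103.3063.
\bibitem{hei26} D.~Heidary, ``SparseStack is an optimal oblivious subspace embedding,'' arXiv:2609.02978, 2026.
\bibitem{od14} R.~O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{rv07} M.~Rudelson and R.~Vershynin, ``Sampling from large matrices: An approach through geometric functional analysis,'' \emph{J. ACM}, vol.~54, 2007.
\bibitem{rs21} S.~Ruetz and K.~Schnass, ``Submatrices with non-uniformly selected random supports and insights into sparse approximation,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~42, 2021; arXiv:2012.02082.
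\bibitem{sch26} K.~Schnass, ``Conditioning of incoherent sub-dictionaries sampled from a coherent dictionary,'' arXiv:2606.24323, 2026.
\bibitem{tro08} J.~A. Tropp, ``On the conditioning of random subdictionaries,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~25, 2008.
\bibitem{tro08b} J.~A. Tropp, ``Norms of random submatrices and sparse approximation,'' \emph{C. R. Math. Acad. Sci. Paris}, vol.~346, 2008.
\bibitem{tro08c} J.~A. Tropp, ``The random paving property for uniformly bounded matrices,'' \emph{Studia Math.}, vol.~185, 2008.
\end{thebibliography}
\end{document}
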